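\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\spd}{\sigma_{\rm disc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal Lieb--Thirring inequalities for Dirac operators]{Optimal Lieb--Thirring inequalities for one-dimensional non-self-adjoint Dirac operators}
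\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove Lieb--Thirring inequalities for massive and massless Dirac operators on the line with complex, non-Hermitian matrix potentials. They improve both the weights and the dependence on the potential in the inequalities of Cuenin and Siegl, and every term in our bound, including a logarithmic factor, is shown to be necessary. For traceless potentials we obtain an inequality without weights. The results are applied to the damped wave equation.
\end{abstract}

\maketitle

\section{Introduction}

When the potential of a Schr\"odinger or Dirac operator is complex, the eigenvalues leave the real axis, and inequalities of Lieb--Thirring type limit the rate at which they can approach the essential spectrum. For Schr\"odinger operators many of these inequalities are now known in optimal form \cite{BP25,BP26,BS,DHK,FLLS,GS}. For Dirac operators there are results on the location of eigenvalues \cite{CLT,DFS}, on weak coupling \cite{AGV,CS} and on eigenvalue sums \cite{Cue,CS,Dub}. This paper is about eigenvalue sums for the Dirac operator on the line with mass $m\geq0$ and a general matrix potential $V$. The best bounds known to us in this setting are those of Cuenin and Siegl \cite[Thm.~2.4]{CS}.

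Our main result (Theorem~\ref{thm:LT}) implies these bounds and improves them in three respects. At the thresholds $\pm m$ the weight gains a factor $|z\mp m|^{-1/2}$. At infinity it gains almost a full power of $|z|$. Finally, for a potential of fixed height on an interval of length $L$, our bound is of order $L$, whereas the earlier ones are of order $L^4$ for $m=0$ and more than $L^6$ for $m>0$; see Remark~\ref{rem:LT}. We show that the new weights are the best possible for a bound of order $L$, and that the dependence on the $L^2$ norm of $V$ is sharp down to a logarithmic factor, which has to be there (Theorem~\ref{thm:opt}). For traceless $V$ we prove a second inequality, with no weight at all (Theorem~\ref{thm:traceless}). For $m=0$ it bounds $\sum|\Im z|^{p-1}$ by a multiple of $\|V\|_p^p$, and it holds precisely for $p>2$.

As an application we consider the damped wave equation (Theorem~\ref{thm:DWE}). For a bounded perturbation of a constant damping, the number of eigenvalues in a compact set away from the essential spectrum is at most proportional to the $L^1$ norm of the perturbation.

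The proofs in \cite{Cue,CS,Dub} normalize a perturbation determinant at one point and then use Jensen's formula or its extension in \cite{BGK}. We introduce a complex coupling constant instead. The eigenvalue sum is a non-negative subharmonic function of this constant, so it is dominated by its mean over a circle. The mean involves only the large eigenvalues of the Birman--Schwinger operator (Lemma~\ref{lem:av}). These are counted along a contour adapted to the potential.

Several ingredients are borrowed. The computation of the mean is modelled on Cartan's identity \cite[Ch.~1]{Hay}, and subharmonic dependence of spectra on a parameter goes back to \cite{Ves}. Cutting the potential at a height that depends on the spectral parameter is the device of Lieb and Thirring \cite{LT}. Our weight at the thresholds is the one found by Golinskii and Stepanenko \cite{GS} for Schr\"odinger operators on the half-line, and barrier potentials were used to prove optimality in \cite{BS,GS}. A different way of counting non-real eigenvalues through the Birman--Schwinger operator is due to B\"ogli and Petpradittha \cite{BP26}; it requires a semibounded unperturbed operator.

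As in \cite{CS}, we assume $V\in L^1\cap L^2$, so that the perturbed operator is an ordinary sum. We do not try to optimize numerical constants, and we do not revisit the weak coupling asymptotics or the waveguides treated in \cite{CS}.

Section~\ref{sec:1D} contains the averaging argument (Subsection~\ref{subsec:av}), the two inequalities (Subsections~\ref{subsec:LT} and~\ref{subsec:traceless}) and the examples showing their optimality (Subsection~\ref{subsec:opt}). The damped wave equation is the subject of Section~\ref{sec:appl}.

\section{One dimensional Dirac operator}\label{sec:1D}

Let $D=-\ii\partial_x$, let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and for $m\geq0$ let
\begin{equation}\label{H.def}
H=\sigma_1D+m\sigma_3=\begin{pmatrix}m&D\\D&-m\end{pmatrix}\quad\text{in }L^2(\R;\C^2),
\end{equation}
so that $\sigma(H)=(-\infty,-m]\cup[m,\infty)$. We consider potentials
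\begin{equation}\label{V.def}
V:\R\to\C^{2\times2},\qquad \|V(\cdot)\|\in L^1(\R)\cap L^2(\R),
\end{equation}
and write $\|V\|_p\in[0,\infty]$ for the $L^p$ norm of the matrix norm $\|V(\cdot)\|$. The operator $V(H-z)^{-1}$ is Hilbert--Schmidt, and the spectrum of $H+V$ outside $\sigma(H)$ is the set $\spd(H+V)$ of isolated eigenvalues of finite algebraic multiplicity. Sums over $z$ run over this set, and eigenvalues and zeros are always repeated according to (algebraic) multiplicity. The letter $C$ denotes absolute constants, $\C^+$ is the open upper half-plane, and $\fS^\beta$ are the Schatten classes.

For $z\in\rho(H)$ we put
\[
k=k(z)=(z^2-m^2)^{1/2}\in\C^+,\qquad \zeta=\frac{z+m}{k},\qquad \zeta^{-1}=\frac{z-m}{k}.
\]
The number $\dist(k^2,[0,\infty))=\inf_{x\geq m}|z-x||z+x|$ lies between $|k|\Im k$ and $2|k|\Im k$. It also lies between $\frac12$ and $2$ times $(m+|z|)\dist(z,\sigma(H))$. Hence
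\begin{equation}\label{dist}
\tfrac12|k|\Im k\leq(m+|z|)\dist(z,\sigma(H))\leq4|k|\Im k .
\end{equation}
We shall also use that $|k|\leq m+|z|$ and $|z|\leq m+|k|$.

Partial fractions in $(H-z)^{-1}=(H+z)(D^2-k^2)^{-1}$ give
\begin{equation}\label{res}
(H-z)^{-1}=E(\sigma_3D-k)^{-1}E^{T},\qquad
E=\frac1{\sqrt2}\begin{pmatrix}\zeta^{1/2}&\zeta^{1/2}\\ \zeta^{-1/2}&-\zeta^{-1/2}\end{pmatrix}.
\end{equation}
Thus for $\pm(x-x')>0$ the resolvent kernel is $\ii P_\pm e^{\ii k|x-x'|}$, where $P_\pm=e_\pm e_\pm^T$ and $e_+,e_-$ are the columns of $E$. The matrices $P_\pm$ have rank one, and
\begin{equation}\label{theta}
\|P_\pm\|=\frac{|z+m|+|z-m|}{2|k|}\leq\theta:=\Big(1+\frac{m^2}{|k|^2}\Big)^{1/2}.
\end{equation}

\subsection{Averaging over the coupling constant}\label{subsec:av}

Let $g$ be holomorphic on $\C^+\times\C$ with $g(\cdot,0)=1$. We define
\begin{equation}\label{N.def}
N_g(w):=\frac1{2\pi}\int_0^{2\pi}\log\big|g(w,\tfrac32e^{\ii\vartheta})\big|\,\dd\vartheta
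=\sum_{\lambda:\,g(w,\lambda)=0}\log_+\frac{3}{2|\lambda|},
\end{equation}
where the equality is Jensen's formula. In particular $N_g\geq0$, and $N_g(w)=0$ if and only if $g(w,\cdot)$ has no zero in the disk $|\lambda|<\frac32$.

\begin{lemma}\label{lem:av}
Let $s>0$ and suppose that $K=\{w:\Im w\geq s,\ N_g(w)>0\}$ is bounded. Then
\begin{equation}\label{av}
\sum_{w:\,g(w,1)=0}(\Im w-s)_+\leq\frac5{2\pi}\int_\R N_g(t+\ii s)\,\dd t .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(\C^+)$ with $0\leq\chi\leq1$ and $\chi=1$ near $\overline K$, and put $\phi(w)=\chi(w)(\Im w-s)_+$. The distribution $\Delta\phi$ is the sum of the positive measure $\chi(t+\ii s)\,\dd t$ on the line $\Im w=s$ and a bounded function $\phi_1$. The latter vanishes on $K$ and below the line, so $N_g(w)=0$ wherever $\phi_1(w)\neq0$.

Since $N_g$ vanishes at some point, $g(\cdot,\lambda)\not\equiv0$ for $\lambda=1$ and for all but finitely many $\lambda$ with $|\lambda|=\frac32$. For these $\lambda$, Green's formula (applied to mollifications of $\phi$) gives
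\[
S(\lambda):=\sum_{w:\,g(w,\lambda)=0}\phi(w)=\frac1{2\pi}\int\log|g(w,\lambda)|\,\dd(\Delta\phi)(w).
\]
Clearly $S\geq0$. Every zero of $g(\cdot,1)$ with $\Im w\geq s$ lies in $K$, so $S(1)$ is the left-hand side of \eqref{av}.

Let $P(\vartheta)=\frac54|\frac32e^{\ii\vartheta}-1|^{-2}\leq5$ be the Poisson kernel of the disk $|\lambda|<\frac32$ at the point $1$. By the Poisson--Jensen formula,
\[
\log|g(w,1)|\leq\frac1{2\pi}\int_0^{2\pi}P(\vartheta)\log\big|g(w,\tfrac32e^{\ii\vartheta})\big|\,\dd\vartheta,
\]
with equality if $N_g(w)=0$, and hence wherever $\phi_1(w)\neq0$. We may therefore integrate this inequality against the signed measure $\Delta\phi$. Fubini's theorem applies, because $\log|g|$ is bounded above on $\supp\phi\times\{|\lambda|=\frac32\}$ and has non-negative means. We obtain
\[
S(1)\leq\int_0^{2\pi}P(\vartheta)S(\tfrac32e^{\ii\vartheta})\frac{\dd\vartheta}{2\pi}
\leq5\int_0^{2\pi}S(\tfrac32e^{\ii\vartheta})\frac{\dd\vartheta}{2\pi}
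=\frac5{2\pi}\int N_g\,\dd(\Delta\phi).
\]
As $N_g\phi_1=0$, only the line contributes to the last integral.
\end{proof}

We apply the lemma to $h(z,\lambda)=\det_2(I+\lambda V(H-z)^{-1})$. This function is holomorphic on $\rho(H)\times\C$. The zeros of $h(\cdot,1)$ are the points of $\spd(H+V)$, and their orders are the algebraic multiplicities; see \cite{DHK,GLMZ} and \cite[Ch.~9]{Sim}. The product
\begin{equation}\label{g.def}
g(k,\lambda):=h(z,\lambda)h(-z,\lambda),\qquad z^2=k^2+m^2,
\end{equation}
is even in $z$, hence holomorphic in $(k,\lambda)\in\C^+\times\C$. The zeros of $g(\cdot,1)$ are the numbers $k(z)$, $z\in\spd(H+V)$. We write $N=N_g$ for this $g$.

Let $n(y;T)$ be the number of singular values of a compact operator $T$ that exceed $y$. Suppose that $T(z)$ is compact and has the same non-zero eigenvalues as $V(H-z)^{-1}$. Then \eqref{N.def} and Weyl's inequalities between eigenvalues and singular values \cite[Ch.~1]{Sim} yield
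\begin{equation}\label{Weyl}
N(k)\leq\sum_{\pm}\int_{2/3}^\infty n(y;T(\pm z))\,\frac{\dd y}{y}.
\end{equation}

It will be enough to prove our upper bounds for bounded $V$ with compact support. Indeed, the truncations $V_j=V\one_{\{|x|\leq j,\,\|V(x)\|\leq j\}}$ converge to $V$ in $L^2$. The determinants then converge locally uniformly, and by Hurwitz's theorem the eigenvalues of $H+V$ are limits of eigenvalues of $H+V_j$, with multiplicities. The right-hand sides of our inequalities do not increase under truncation.

\begin{lemma}\label{lem:N}
Let $V$ be bounded with compact support. Put $\eta=0$ if $\|V\|_1\leq\frac12$ and $\eta=4\|V\|_2^2$ otherwise. Then, for $k\in\C^+$,
\begin{align}
N(k)&\leq27\,\frac{m}{|k|}\,\|V\|_1&&\text{if }|k|<2m,\label{N.small}\\
N(k)&\leq16\int_\R\|V(x)\|\,\one_{\{\Im k<8\min(\|V(x)\|,\eta)\}}\,\dd x&&\text{if }|k|\geq2m.\label{N.large}
\end{align}
\end{lemma}

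\begin{proof}
Write $V=BA$ with $A=|V|^{1/2}$ and $\|A(x)\|^2=\|B(x)\|^2=\|V(x)\|$. We use \eqref{Weyl} for the Birman--Schwinger operator $Q=A(H-z)^{-1}B$. Let $s=\Im k$, let $\theta$ be as in \eqref{theta}, and set
\[
\alpha=\frac s{6\theta},\qquad\Gamma=\int_{\{\|V\|>\alpha\}}\|V(x)\|\,\dd x .
\]
Given $y\geq\frac23$, let $j$ be the least positive integer with $2\theta\Gamma\leq jy$. Divide $\R$ into $j$ intervals, each of which contributes at most $y/(2\theta)$ to $\Gamma$. For such an interval $J$, the Schur test with the function $\|V(\cdot)\|^{1/2}$ gives
\[
\|\one_JQ\one_J\|\leq\theta\sup_x\int_Je^{-s|x-x'|}\|V(x')\|\,\dd x'
\leq\theta\Big(\frac{2\alpha}s+\frac y{2\theta}\Big)=\frac13+\frac y2\leq y .
\]
For $x\in J$ and $x'$ to the left of $J$, the kernel of $Q$ is $\ii A(x)e^{\ii kx}P_+e^{-\ii kx'}B(x')$. This block has rank at most one, and so does the block with $x'$ to the right of $J$. Hence $Q-\sum_J\one_JQ\one_J$ has rank at most $2(j-1)$, and
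\[
n(y;Q)\leq2(j-1)\leq4\theta\Gamma/y .
\]
By \eqref{Weyl}, $N(k)\leq12\theta\Gamma$. Moreover, $N(k)=0$ if $\theta\Gamma\leq\frac13$, since then $j=1$ for all $y\geq\frac23$. Also $N(k)=0$ if $\theta\|V\|_1\leq\frac23$, since $\|Q\|\leq\theta\|V\|_1$.

If $|k|<2m$, then $\theta\leq\sqrt5\,m/|k|$, which gives \eqref{N.small}. If $|k|\geq2m$, then $\theta\leq\frac43$ and $\alpha\geq s/8$. This gives \eqref{N.large} when $s<8\eta$. When $s\geq8\eta$, either $\|V\|_1\leq\frac12$ or $\Gamma\leq\|V\|_2^2/\eta=\frac14$, and in both cases $N(k)=0$.
\end{proof}

\subsection{Lieb--Thirring inequalities}\label{subsec:LT}

For $R>0$ we set $\cE_R(V):=0$ if $\|V\|_1\leq\frac12$, and otherwise
\begin{equation}\label{E.def}
\cE_R(V):=\min\bigg\{\|V\|_2^2\log\Big(e+\frac{\|V\|_2^2}R\Big),\ \inf_{p>2}\frac{\|V\|_p^p}{(p-2)R^{p-2}}\bigg\}.
\end{equation}
This quantity is finite and non-increasing in $R$.

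\begin{theorem}\label{thm:LT}
Let $H$ and $V$ be given by \eqref{H.def} and \eqref{V.def}, and let $0<\tau\leq1$. If $m=0$, then for every $R>0$
\begin{equation}\label{loc0}
\sum_{|z|\leq R}|\Im z|\leq C\big(R\|V\|_1+\cE_R(V)\big),
\end{equation}
and consequently
\begin{equation}\label{LT0}
\sum_{z}\frac{\dist(z,\sigma(H))}{(1+|z|)^{1+\tau}}\leq C\Big(\frac{\|V\|_1}\tau+\cE_1(V)\Big).
\end{equation}
If $m>0$, then for all $0<r\leq m\leq R$
\begin{equation}\label{locm}
\sum_{r\leq|k(z)|\leq R}\Im k(z)\leq C\Big(\Big(R+m\log\frac mr\Big)\|V\|_1+\cE_R(V)\Big),
\end{equation}
and consequently
\begin{equation}\label{LTm}
\sum_{z}\frac{\dist(z,\sigma(H))}{|z^2-m^2|^{\frac{1-\tau}2}(m+|z|)^{2\tau}}\leq\frac C{m^\tau}\Big(\frac{\|V\|_1}\tau+\frac{\cE_m(V)}m\Big).
\end{equation}
\end{theorem}

\begin{remark}\label{rem:LT}
\begin{enumerate}[\upshape i)]
\item For $m=0$ and $\|V\|_1\geq1$, the bound in \cite[Thm.~2.4]{CS} is
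\[
\sum_z\frac{\dist(z,\sigma(H))}{(1+|z|)^2}\leq C(1+\|V\|_2^4)\|V\|_1^2 .
\]
It follows from the weakest case $\tau=1$ of \eqref{LT0}.
\item For $m>0$ and $\tau>0$, the bound in \cite[Thm.~2.4]{CS} is
\[
\sum_z\frac{\dist(z,\sigma(H))|z^2-m^2|^{\frac\tau2}}{(m+|z|)^{2+\tau}}\leq C_\tau\frac{A_m(V)}m\max\{\|V\|_1,\|V\|_1^2\},
\]
where $A_m(V)\geq1$, and $A_m(V)\geq(1+m^{-2}\|V\|_2^4)^{2+\tau}$ if $\|V\|_1>\frac12$. The left-hand side decreases in $\tau$. For $\tau\leq1$, the summand in \eqref{LTm} is this summand multiplied by
\[
(m+|z|)^{2-\tau}|z^2-m^2|^{-1/2}\geq m^{1-\tau}.
\]
Hence \eqref{LTm} implies the earlier bound for every $\tau>0$.
\item Taking $p=3$ in \eqref{E.def} gives $\cE_R(V)\leq R^{-1}\|V\|_3^3$. So all four bounds are at most linear in the measure of the support of a potential of fixed height, like the classical inequalities of \cite{LT}.
\end{enumerate}
\end{remark}

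The resulting estimate for the number of eigenvalues is uniform up to the thresholds and linear in the radius, unlike the one in \cite[Cor.~2.6]{CS}.

\begin{corollary}\label{cor:number}
Let $m\geq0$ and $R,\delta>0$ with $R\geq m$. The number of eigenvalues of $H+V$ with $|z|\leq R$ and $\dist(z,\sigma(H))\geq\delta$ is at most
\[
C\delta^{-1}\big(R\|V\|_1+\cE_R(V)\big).
\]
\end{corollary}

\begin{proof}
For $m=0$ use \eqref{loc0}. For $m>0$ we have $|k|\leq2R$ and, by \eqref{dist},
\[
\dist(z,\sigma(H))\leq4\min\Big\{1,\frac{|k|}m\Big\}\Im k=\frac{4\Im k}m\int_0^m\one_{\{r\leq|k|\}}\,\dd r .
\]
Now average \eqref{locm}, with $2R$ in place of $R$, over $r\in(0,m)$.
\end{proof}

For general $V$, the bound \eqref{N.large} does not decay along horizontal lines. We shall therefore apply Lemma~\ref{lem:av} after a change of variable that bends these lines upwards and keeps them away from $k=0$.

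\begin{lemma}\label{lem:kappa}
Let $R>0$, $0\leq r\leq R$ and $\eta\geq0$. Let $b:[0,\eta]\to[8R,\infty)$ be continuous and non-decreasing with $\int_0^\eta\dd y/b(y)\leq\frac1{32}$. Then there is a holomorphic map $\kappa:\C^+\to\C^+$ such that
\begin{enumerate}[\upshape a)]
\item $|\kappa|\geq r/2$, and $\kappa(w)\to\infty$ as $w\to\infty$;
\item $\Im\kappa(w)\geq8y$ whenever $y\in[0,\eta]$ and $|w|\geq b(y)$;
\item every $k\in\C^+$ with $r\leq|k|\leq R$ equals $\kappa(w)$ for some $w$ with $\Im w\geq\frac12\Im k$;
\item $|\{t\in\R:|\kappa(t+\ii s)|\leq\varrho\}|\leq4\pi\varrho$ for all $s,\varrho>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[
\Psi(w)=w+\frac{16}\pi\int_0^\eta\log\frac{b(y)+w}{b(y)-w}\,\dd y .
\]
For $w\in\C^+$ the imaginary part of the logarithm lies in $(0,\pi)$, and it is at least $\pi/2$ if $|w|\geq b(y)$. Thus $\Im\Psi(w)\geq\Im w$, and $\Im\Psi(w)\geq8y$ if $|w|\geq b(y)$. Also $\Psi(w)=w+O(1)$ as $w\to\infty$.

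The map $Z(k)=k+r^2/(4k)$ takes $\{k\in\C^+:|k|>r/2\}$ conformally onto $\C^+$. On this set $|Z(k)|\leq2|k|$ and
\[
\Im Z(k)=\Big(1-\frac{r^2}{4|k|^2}\Big)\Im k\leq\Im k .
\]
Hence $\kappa=Z^{-1}\circ\Psi$ satisfies a), b) and $\Im\kappa(w)\geq\Im w$.

On the disk $|w|\leq4R$ the function $\Psi$ is holomorphic, is real for real $w$, vanishes at $0$, and satisfies
\[
|\Psi'(w)-1|\leq\frac{16}\pi\int_0^\eta\frac{8\,\dd y}{3b(y)}\leq\frac12 .
\]
If $r\leq|k|\leq R$, then $|Z(k)|\leq2R$ and $\Im Z(k)\geq\frac34\Im k$. By the contraction principle, $\Psi(w)=Z(k)$ has a solution in the disk. Since $|\Im\Psi(w)-\Im w|\leq\frac12|\Im w|$, this solution has $\Im w\geq\frac23\Im Z(k)$. This proves c).

Part d) is the classical weak type estimate for Herglotz functions. The function $u(w)=-\Im(\kappa(w)+\ii\varrho)^{-1}$ is positive and harmonic, and $u(w)\leq1/\Im w$. It is therefore the Poisson integral of a measure of mass at most $\pi$, so $\int_\R u(t+\ii s)\,\dd t\leq\pi$. It remains to note that $u\geq1/(4\varrho)$ where $|\kappa|\leq\varrho$.
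\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LT}]
We prove \eqref{loc0} and \eqref{locm} together. If $m=0$, we take $r=0$ and omit all terms containing $m$. We may assume that $V$ is bounded with compact support; in the approximation one passes from $(r,R)$ to $(r/2,2R)$, which only changes $C$.

Let $\eta$ be as in Lemma~\ref{lem:N}, and let $b$ and $\kappa$ be as in Lemma~\ref{lem:kappa}. By a), b) and \eqref{N.large}, $N(\kappa(w))=0$ for large $|w|$. So Lemma~\ref{lem:av} applies to $g(\kappa(w),\lambda)$ for every $s>0$. By a) and d),
\[
\int_{\{|\kappa(t+\ii s)|<2m\}}\frac{\dd t}{|\kappa(t+\ii s)|}\leq4\pi+\int_{r/2}^{2m}\frac{4\pi\varrho}{\varrho^2}\,\dd\varrho=4\pi\Big(1+\log\frac{4m}r\Big).
\]
By b), the set of $t$ with $\Im\kappa(t+\ii s)<8y$ has measure at most $2b(y)$. Lemma~\ref{lem:N} and Fubini's theorem now give
\begin{equation}\label{intN}
\begin{aligned}
\int_\R N(\kappa(t+\ii s))\,\dd t&\leq Cm\Big(1+\log\frac mr\Big)\|V\|_1\\
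&\quad+32\int_\R\|V(x)\|\,b\big(\min(\|V(x)\|,\eta)\big)\,\dd x,
\end{aligned}
\end{equation}
uniformly in $s$. By c), each zero $k$ of $g(\cdot,1)$ with $r\leq|k|\leq R$ produces a zero $w$ of $g(\kappa(\cdot),1)$ of at least the same order, with $\Im w\geq\frac12\Im k$. Distinct $k$ produce distinct $w$. Letting $s\to0$ in \eqref{av}, we find that $\sum_{r\leq|k(z)|\leq R}\Im k(z)$ is at most $C$ times the right-hand side of \eqref{intN}.

It remains to choose $b$. If $\eta=0$, we take $b=8R$. Otherwise we take
\[
b(y)=64\Big(R+y\log\Big(e+\frac\eta R\Big)\Big)\qquad\text{or}\qquad b(y)=64\Big(R+\frac{y^{p-1}}{(p-2)R^{p-2}}\Big),\quad p>2 .
\]
In both cases the ranges $y\leq R$ and $R<y\leq\eta$ each contribute at most $\frac1{64}$ to $\int_0^\eta\dd y/b(y)$. With the best of these choices, the last integral in \eqref{intN} is at most $C(R\|V\|_1+\cE_R(V))$. Since $m\leq R$, this proves \eqref{loc0} and \eqref{locm}.

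For \eqref{LT0}, integrate \eqref{loc0} against $(1+\tau)R^{-2-\tau}\,\dd R$ over $R\geq1$. For \eqref{LTm}, the substitution $V\mapsto m^{-1}V(\cdot/m)$ reduces the claim to $m=1$. By \eqref{dist}, the summand is then at most $4\Im k$ times
\[
\min\{|k|^\tau,|k|^{-1-\tau}\}=\int_0^1\!\!\int_1^\infty\one_{\{r\leq|k|\leq R\}}\,\tau r^{\tau-1}(1+\tau)R^{-2-\tau}\,\dd R\,\dd r .
\]
The measure on the right is a probability measure, under which $R+\log(1/r)$ has mean $1+2/\tau$. Integrating \eqref{locm} against it gives \eqref{LTm}.
\end{proof}

\subsection{Traceless potentials}\label{subsec:traceless}

If $V$ has no scalar part, then $N$ does decay along horizontal lines, and no weight is needed.

\begin{theorem}\label{thm:traceless}
Let $H$ and $V$ be given by \eqref{H.def} and \eqref{V.def}, and assume that $\Tr V=0$ almost everywhere. Then for every $p>2$ there is a constant $C_p$, depending only on $p$, such that
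\begin{equation}\label{LTtr}
\sum_z\big(\Im k(z)\big)^{p-1}\leq C_p\int_\R\big(\|V(x)\|^2+m\|V(x)\|\big)^{p/2}\,\dd x .
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}[\upshape i)]
\item By \eqref{dist}, $\Im k(z)\geq\frac14\dist(z,\sigma(H))$. For $m=0$ the inequality reads
\[
\sum_z|\Im z|^{p-1}\leq C_p\|V\|_p^p .
\]
It involves a single norm and has no weight at infinity; compare \cite{Dub} and \cite[Rem.~2.5]{CS}. It covers the Zakharov--Shabat system with two unrelated complex potentials.
\item The non-relativistic counterpart of \eqref{LTtr} is $\sum(\Im\sqrt\nu)^{2\gamma}\leq C_\gamma\int|q|^{\gamma+1/2}$ for the eigenvalues $\nu$ of $D^2+q$, where $\gamma=(p-1)/2>\frac12$. That bound follows from the estimates outside cones in \cite{FLLS} for $\gamma\geq1$ and in \cite{BP26} for $\gamma>\frac12$.
\end{enumerate}
\end{remark}

We use the Kato--Seiler--Simon inequality \cite[Thm.~4.1]{Sim},
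\[
\|qf(D)\|_{\fS^\beta}^\beta\leq(2\pi)^{-1}\|q\|_\beta^\beta\|f\|_\beta^\beta,\qquad2\leq\beta<\infty,
\]
together with the following averaged version of it.

\begin{lemma}\label{lem:KSS}
Let $2\leq\beta<\infty$, and let $f_1,q,f_2\in L^\beta(\R)$ be bounded. Then
\[
\int_\R\|f_1(D-t)\,q\,f_2(-D-t)\|_{\fS^\beta}^\beta\,\dd t\leq\frac1{4\pi}\|f_1\|_\beta^\beta\|q\|_\beta^\beta\|f_2\|_\beta^\beta .
\]
\end{lemma}

\begin{proof}
In Fourier variables the operator has the kernel
\[
(2\pi)^{-1/2}f_1(\xi-t)\,\hat q(\xi-\xi')\,f_2(-\xi'-t).
\]
The map $(\xi,\xi',t)\mapsto(\xi-t,\xi-\xi',-\xi'-t)$ has determinant $2$, so equality holds for $\beta=2$. The operator norm is at most $\|f_1\|_\infty\|q\|_\infty\|f_2\|_\infty$ for every $t$. Complex interpolation between $L^2(\R;\fS^2)$ and $L^\infty(\R;\fS^\infty)$ gives the claim. Explicitly, one replaces each of the three functions $f$, which may be taken simple, by $|f|^{\alpha\beta/2}\sgn f$ with $0\leq\Re\alpha\leq1$, and evaluates at $\alpha=2/\beta$.
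\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:traceless}]
We may assume that $V$ is bounded with compact support. A term $v_1\sigma_1$ in $V$ is removed by conjugation with the scalar function $\exp(\ii\int_0^xv_1)$, which is bounded and has a bounded inverse. What remains is $\frac12(V-\sigma_1V\sigma_1)$, whose norm is at most $\|V\|$. So we may assume that
\[
V=\begin{pmatrix}v&-u\\u&-v\end{pmatrix}.
\]
By \eqref{res}, $V(H-z)^{-1}$ has the same non-zero eigenvalues as $W(\sigma_3D-k)^{-1}$, where
\[
W=E^TVE=\begin{pmatrix}vm/k&vz/k+u\\vz/k-u&vm/k\end{pmatrix}.
\]
Since $(z-k)(z+k)=m^2$, there is a sign $\epsilon=\pm1$ with $|z-\epsilon k|\leq m$. We write $W=W_1+W_2$, where
\[
W_1=\begin{pmatrix}0&\epsilon v+u\\\epsilon v-u&0\end{pmatrix},\qquad\|W_1(x)\|\leq2\|V(x)\|,\qquad\|W_2(x)\|\leq\frac{2m}{|k|}\|V(x)\| .
\]
Let $k=t+\ii s$, $f(\xi)=|\xi-\ii s|^{-1/2}$ and $F=f(\sigma_3D-t)$. Then $(\sigma_3D-k)^{-1}=FUF$ with $U$ unitary. Hence \eqref{Weyl} holds with $UFWF$, and thus with $T=FWF$, which has the same singular values.

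We first check the hypothesis of Lemma~\ref{lem:av}. Fix $s_0>0$; we claim that $\|T\|\to0$ as $k\to\infty$ with $s\geq s_0$. Since $\|F\|^2\leq1/s$ and $\|W_2\|_\infty\to0$, it suffices to consider $FW_1F$ as $|t|\to\infty$. Up to adjoints, its entries are $f(D-t)qf(-D-t)$ with four fixed bounded, compactly supported functions $q$. For $L>0$ and $\chi=\one_{[-L,L]}$, the norm of such an entry is at most
\[
2\|q\|_\infty(Ls_0)^{-1/2}+s_0^{-1}\|\chi(D-t)\,q\,\chi(-D-t)\|_{\fS^2}.
\]
The square of the last norm is at most $\frac L\pi\int_{|\xi-2t|\leq2L}|\hat q(\xi)|^2\,\dd\xi$, which tends to zero. As $L$ is arbitrary, the claim follows. Thus $N(k)=0$ for all large $k$ with $\Im k\geq s_0$.

Now fix $s>0$ and $\beta=1+p/2\in(2,p)$. Put
\[
Y(x)=(\|V(x)\|^2+m\|V(x)\|)^{1/2},\qquad\Omega=\{x:Y(x)>s/12\},\qquad T_j=F\one_\Omega W_jF .
\]
Outside $\Omega$ we have $\|W(x)\|\leq s/3$, because $|k|\geq s$. Hence $\|T-T_1-T_2\|\leq\frac13$, and for $y\geq\frac23$
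\[
n(y;T)\leq n(y/4;T_1)+n(y/4;T_2)\leq(4/y)^\beta\|T_1\|_{\fS^\beta}^\beta+(4/y)^{\beta/2}\|T_2\|_{\fS^{\beta/2}}^{\beta/2}.
\]
Since $\beta>2$,
\[
\|f\|_\beta^\beta=\int_\R|t+\ii s|^{-\beta/2}\,\dd t=C_\beta s^{1-\beta/2}.
\]
Lemma~\ref{lem:KSS}, applied to the entries of $T_1$ for both values of $\epsilon$, gives
\[
\int_\R\|T_1\|_{\fS^\beta}^\beta\,\dd t\leq C_\beta s^{2-\beta}\int_\Omega\|V(x)\|^\beta\,\dd x .
\]
H\"older's inequality and the Kato--Seiler--Simon inequality, applied to the entries of $T_2$, give
\[
\|T_2\|_{\fS^{\beta/2}}^{\beta/2}\leq C_\beta s^{1-\beta/2}|t+\ii s|^{-\beta/2}\int_\Omega(m\|V(x)\|)^{\beta/2}\,\dd x .
\]
These bounds hold for both $z$ and $-z$. From \eqref{Weyl} and Lemma~\ref{lem:av} we conclude that
\[
\sum_z(\Im k(z)-s)_+\leq C_\beta s^{2-\beta}\int_{\{Y>s/12\}}Y(x)^\beta\,\dd x .
\]
Multiply by $s^{p-3}$ and integrate over $s>0$. The integral on the left converges because $p>2$, the one on the right because $p>\beta$, and the result is \eqref{LTtr}.
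\end{proof}

\subsection{Optimality}\label{subsec:opt}

\begin{theorem}\label{thm:opt}
Let $m\geq0$.
\begin{enumerate}[\upshape i)]
\item Let $\omega:(0,\infty)\to[0,\infty)$ be lower semicontinuous. Suppose there are constants $A,B,R>0$ such that
\[
\sum_z\omega(|k(z)|)\Im k(z)\leq A\|V\|_1+B\,\cE_R(V)
\]
for all $V$ satisfying \eqref{V.def}. Then
\[
A\geq\frac1\pi\int_0^\infty\omega(\xi)\Big(1+\frac{m^2}{\xi^2}\Big)^{1/2}\dd\xi .
\]
\item For every sufficiently large $M$ there are $R>m$ and a potential $V$ with
\[
R\|V\|_1+\|V\|_2^2\leq CRM\log M,\qquad\sum_{m\leq|k(z)|\leq R}\Im k(z)\geq C^{-1}RM\log^2M .
\]
If $m=0$, one can take $R=6$.
\item Inequality \eqref{LTtr} is false for $1<p\leq2$. Without the assumption on the trace it is false for every $p>1$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[\upshape i)]
\item Part i) with $\omega=\one_{(r,R)}$ shows that the coefficient of $\|V\|_1$ is of the right order in \eqref{loc0}, and in \eqref{locm} for $R\geq2m$. Together with \eqref{dist}, part i) also shows that $\tau=0$ is not admissible in \eqref{LT0} or \eqref{LTm}, either at the thresholds or at infinity. This statement concerns bounds with a right-hand side of the stated form.
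\item By part ii), the logarithm in \eqref{E.def} cannot be replaced by an increasing function of slower growth. Nor can $\cE_R(V)$ be replaced by a multiple of $R^{2-p}\|V\|_p^p$ with $1\leq p\leq2$, since $R^{2-p}\|V\|_p^p\leq R\|V\|_1+\|V\|_2^2$.
\end{enumerate}
\end{remark}

Parts i) and iii) come from long barriers.

\begin{lemma}\label{lem:barrier}
Let $c,\mu\in\C$ with $\Re\mu>0$, and assume that $z(\xi):=c+(\xi^2+\mu^2)^{1/2}$ (principal branch) is non-real for all $\xi>0$. Let
\[
V_L=\big(cI+(\mu-m)\sigma_3\big)\one_{[0,L]} .
\]
Then, for every lower semicontinuous $\Phi:\rho(H)\to[0,\infty)$,
\[
\liminf_{L\to\infty}\frac1L\sum_{z\in\spd(H+V_L)}\Phi(z)\geq\frac1\pi\int_0^\infty\Phi(z(\xi))\,\dd\xi .
\]
\end{lemma}

\begin{proof}
Let $z=z(\xi)$ with $\xi$ in a complex neighbourhood of $(0,\infty)$, and put $\zeta_1=(z-c+\mu)/\xi$. On $[0,L]$ the solutions of $(H+V_L)\psi=z\psi$ are spanned by $(\zeta_1,\pm1)^Te^{\pm\ii\xi x}$. The decaying solutions outside are $(\zeta,1)^Te^{\ii kx}$ for $x>L$ and $(\zeta,-1)^Te^{-\ii kx}$ for $x<0$. Matching at $0$ and $L$ shows that $z$ is an eigenvalue if
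\[
\varrho(\xi)^2e^{2\ii\xi L}=1,\qquad\varrho=\frac{\zeta-\zeta_1}{\zeta+\zeta_1}.
\]
The rational functions $\zeta^2=\frac{z+m}{z-m}$ and $\zeta_1^2=\frac{z-c+\mu}{z-c-\mu}$ of $z$ are different, since $(c,\mu)\neq(0,m)$. So $\varrho$ has only finitely many zeros and poles on $(0,\infty)$.

Let $J\subset(0,\infty)$ be a compact interval avoiding them, and fix a branch of $\log\varrho$ near $J$. For large $L$ and each integer $j$ with $\pi j/L\in J$, the contraction principle gives a solution of
\[
\xi=\frac{\pi j}L+\frac\ii L\log\varrho(\xi).
\]
It satisfies $\xi=\pi j/L+O(1/L)$ uniformly in $j$, and different $j$ give different eigenvalues. Fatou's lemma yields the claim with the integral restricted to $J$, and likewise to any finite disjoint union of such intervals. These unions exhaust $(0,\infty)$ up to finitely many points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
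i) Take $c=\ii\eps$ and $\mu=m+\eps^2$. Then $\|V_L\|_1=L\eps(1+\eps^2)^{1/2}$ and $\cE_R(V_L)\leq R^{-1}\|V_L\|_3^3=O(L\eps^3)$. For fixed $\xi>0$ and $\eps\to0+$,
\[
k(z(\xi))^2=\xi^2+2\ii\eps(\xi^2+m^2)^{1/2}+O(\eps^2).
\]
Hence $|k(z(\xi))|\to\xi$ and $\eps^{-1}\Im k(z(\xi))\to(1+m^2/\xi^2)^{1/2}$. Divide the assumed inequality by $L\eps$. Let $L\to\infty$ using Lemma~\ref{lem:barrier}, and then $\eps\to0+$ using Fatou's lemma.

iii) For $V_L$, the right-hand side of \eqref{LTtr} is proportional to $L$. If $c=0$ and $\mu=m+1+\ii$, then $V_L$ is traceless and $\Im k(z(\xi))\sim(m+1)/\xi$ as $\xi\to\infty$. So $\int_0^\infty(\Im k(z(\xi)))^{p-1}\dd\xi$ diverges for $p\leq2$. If $c=\ii$ and $\mu=m+1$, then $\Im k(z(\xi))\to1$, and the integral diverges for every $p$.

ii) Let first $m=0$. After a constant unitary transformation, $H=\sigma_3D$. We look for a potential of the form
\[
V=\begin{pmatrix}\ii v&q_-\\q_+&0\end{pmatrix},\qquad q_-(x)=2Me^{2Mx}\one_{(-\infty,0)}(x),\qquad v(x)=3\sqrt{\frac Mx}\,\one_{[\frac1M,9M]}(x),
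\]
with $q_+\in L^1\cap L^2$ supported in $[0,\infty)$. Put $\Theta(x)=\int_0^xv$ and $\varphi=q_+e^\Theta$. For $\Im z>0$ and $\alpha=-\ii M/(M-\ii z)$, the functions
\begin{align*}
\psi(x)&=\big(\alpha e^{(2M-\ii z)x},\ e^{-\ii zx}\big)^T,&&x<0,\\
\psi(x)&=\Big(\alpha e^{\ii zx+\Theta(x)},\ -\ii\alpha e^{-\ii zx}\int_x^\infty\varphi(x')e^{2\ii zx'}\,\dd x'\Big)^T,&&x>0,
\end{align*}
are decaying solutions of $(H+V)\psi=z\psi$. They match at $0$, so that $z$ is an eigenvalue, if
\begin{equation}\label{match}
\int_0^\infty\varphi(x)e^{2\ii zx}\,\dd x=-\frac{M-\ii z}M .
\end{equation}

We now prescribe the left-hand side of \eqref{match}. For $\Im z>-1$ put $\xi=1-\ii z$, so that $\Re\xi>0$. Let $\ell=\log M$ and $\delta=e^{-M\ell^2/4}\leq\frac12$, and define
\[
\Lambda=\log\Big(1+\frac M\xi\Big),\qquad X(z)=\exp\Big(-\frac{M\Lambda^2}\xi\Big),\qquad F(z)=\frac{M-\ii z}M\cdot\frac{X(z)-1}{1-\delta}.
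\]
We have $|\Im\Lambda|<\pi/2$ and $|\Lambda|\leq M/|\xi|$. Maximizing over $\Re\Lambda$ shows that
\[
-\Re\frac{\Lambda^2}\xi\leq\frac{(\Im\Lambda)^2}{\Re\xi}\leq\frac3{\Re\xi}.
\]
We use this bound for $|\xi|\leq M$, and the bound $|X-1|\leq2M^3/|\xi|^3$ for $|\xi|\geq M$. They give
\[
|F(z)|\leq8e^{3M/\Re\xi}\min\{1,M^2/|\xi|^2\}.
\]
By Cauchy's theorem, the function
\[
\varphi(x):=\frac1\pi\int_{\Im z=y}F(z)e^{-2\ii zx}\,\dd z
\]
does not depend on $y>-1$, and
\[
|\varphi(x)|\leq CM\exp\Big(\frac{3M}{1+y}+2xy\Big).
\]
Letting $y\to\infty$ shows that $\varphi(x)=0$ for $x<0$. For $x>0$, the choice $1+y=\sqrt{M/x}$ gives $|\varphi(x)|\leq CM\exp(5\sqrt{Mx}-2x)$. By Fourier inversion, the left-hand side of \eqref{match} equals $F(z)$.

For $0<x\leq9M$ we have $\Theta(x)\geq6\sqrt{Mx}-6$. For $x\geq9M$ we have $2x\geq6\sqrt{Mx}$ and $\Theta(x)\geq0$. Hence $q_+:=\varphi e^{-\Theta}$ satisfies $|q_+(x)|\leq CMe^{-\sqrt{Mx}}$. It follows that $\|q_\pm\|_1\leq C$ and $\|q_\pm\|_2^2\leq CM$. Since $\|v\|_1\leq18M$ and $\|v\|_2^2=9M\log(9M^2)$, we get
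\[
\|V\|_1\leq CM,\qquad\|V\|_2^2\leq CM\ell .
\]

Equation \eqref{match} now reads $X(z)=\delta$. It holds if, for some integer $j$,
\begin{equation}\label{fixed}
\xi=\frac{\Lambda^2}{\ell^2}\,\xi_j,\qquad\xi_j:=\Big(\frac14+\frac{2\pi\ii j}{M\ell^2}\Big)^{-1}.
\end{equation}
For $|j|\leq M\ell^2/(16\pi)$ we have $\Re\xi_j\geq\frac{16}5$ and $|\xi_j|\leq4$. As $M\to\infty$, $\Lambda/\ell\to1$ locally uniformly in $\Re\xi>0$. By Rouch\'e's theorem, for large $M$ and each such $j$, equation \eqref{fixed} has a solution with $|\xi-\xi_j|<\frac15$. Different $j$ give different solutions. We thus obtain at least $M\ell^2/(16\pi)$ eigenvalues $z=\ii(\xi-1)$ with $\Im z>2$ and $|z|<6$. This proves ii) for $m=0$.

For $m>0$, fix $M$, transform $V$ back to the representation \eqref{H.def}, and consider $V^\gamma=\gamma V(\gamma\,\cdot)$. Then $\|V^\gamma\|_1=\|V\|_1$ and $\|V^\gamma\|_2^2=\gamma\|V\|_2^2$. The operator $H+V^\gamma$ is unitarily equivalent to
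\[
\gamma\big(\sigma_1D+V+\gamma^{-1}m\sigma_3\big).
\]
Isolated eigenvalues are stable under small bounded perturbations. So, for large $\gamma$, the operator $H+V^\gamma$ has at least $M\ell^2/(16\pi)$ eigenvalues with $\Im k>2\gamma\geq m$ and $|k|<6\gamma$. Take $R=6\gamma$.
\end{proof}

\section{Application to the damped wave equation}\label{sec:appl}

Following \cite[Sec.~3.1]{CS}, we consider
\[
u_{tt}+2(a_0+a_1(x))u_t=u_{xx}-q_0u,\qquad x\in\R,
\]
with constants $a_0>0$, $q_0>a_0^2$ and with $a_1\in L^1(\R)\cap L^2(\R)$. The generator of the associated first order system in $L^2(\R;\C^2)$ is
\[
G=\begin{pmatrix}-2(a_0+a_1)&-\partial_x-q_0^{1/2}\\-\partial_x+q_0^{1/2}&0\end{pmatrix}.
\]
Put $\mu=(q_0-a_0^2)^{1/2}$ and $B=q_0^{1/2}\sigma_2-\ii a_0\sigma_3$. Then $B^2=\mu^2I$ and
\[
\ii(G+a_0)=\sigma_1D+B-\ii a_1(I+\sigma_3).
\]
The matrix $T=\mu I+\sigma_3B$ has determinant $2\mu(\mu-\ii a_0)\neq0$, commutes with $\sigma_1$, and satisfies $TB=\mu\sigma_3T$. Hence
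\[
T\,\ii(G+a_0)\,T^{-1}=H+V,\qquad m=\mu,\qquad V=-\ii a_1T(I+\sigma_3)T^{-1}.
\]
The essential spectrum of $G$ is therefore $\Sigma=\{-a_0+\ii y:y\in\R,\ |y|\geq\mu\}$, and $\|V(x)\|$ is a constant multiple of $|a_1(x)|$. Since $\Tr V=-2\ii a_1$, the relevant result is Theorem~\ref{thm:LT}. Applying \eqref{LTm} and Corollary~\ref{cor:number} to $z=\ii(\nu+a_0)$, where $\nu\in\spd(G)$, we obtain the following improvement of \cite[Thm.~3.1\,i)]{CS}.

\begin{theorem}\label{thm:DWE}
There is a constant $C'$, depending only on $a_0$ and $q_0$, with the following properties.
\begin{enumerate}[\upshape i)]
\item For $0<\tau\leq1$,
\[
\sum_{\nu\in\spd(G)}\frac{\dist(\nu,\Sigma)}{|(\nu+a_0)^2+\mu^2|^{\frac{1-\tau}2}(1+|\nu|)^{2\tau}}\leq C'\Big(\frac{\|a_1\|_1}\tau+\|a_1\|_2^2\log(e+\|a_1\|_2)\Big).
\]
\item If $a_1$ is bounded, $R\geq1$ and $\delta>0$, then $G$ has at most
\[
C'\delta^{-1}\big(R+R^{-1}\|a_1\|_\infty^2\big)\|a_1\|_1
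\]
eigenvalues with $|\nu|\leq R$ and $\dist(\nu,\Sigma)\geq\delta$.
\end{enumerate}
\end{theorem}

\end{document}
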